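# A counting proof of the diversity–multiplexing bounds for the interference channel with a relay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zahavi, Zhang, Marić, Dabora, Goldsmith and Cui proved four inner bounds on the diversity–multiplexing tradeoff of the slow-fading interference channel with a relay, using four different schemes. We derive all four from one short random-coding argument that quotes no coding theorem. The relay rounds each received symbol and applies a random function to it, and a union bound shows that decoding succeeds whenever one path is strong. The resulting exponent is at least as large as all four and is sometimes strictly larger. No node needs any channel state information.

## 1. The problem and previous results

### The model

Source $k\in\{1,2\}$ sends a uniform message to receiver $k$ with the help of a causal relay, node 3. The two messages are independent. At time $i$,

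$$Y_{k,i}=g_{1k}X_{1,i}+g_{2k}X_{2,i}+g_{3k}X_{3,i}+Z_{k,i}\quad(k=1,2),$$

$$Y_{3,i}=g_{13}X_{1,i}+g_{23}X_{2,i}+Z_{3,i}.$$

The noises are i.i.d. $\mathcal{CN}(0,1)$, and each input has power at most 1. The gains are independent, circularly symmetric complex Gaussian variables, constant in time. For real $\alpha,\beta,\gamma$, their variances are:

| gains | $g_{11},g_{22}$ | $g_{12},g_{21}$ | $g_{31},g_{32}$ | $g_{13},g_{23}$ |
|---|---|---|---|---|
| variance | $\rho$ | $\rho^\alpha$ | $\rho^\beta$ | $\rho^\gamma$ |

The rates are $R_k=r_k\log_2\rho$, with $r_k\ge0$. A realization of the gains is in *outage* for a scheme if the scheme's error probability does not tend to zero as the block length $n$ grows. A diversity $d$ is *achievable* if some scheme has outage probability at most $\rho^{-d+o(1)}$ as $\rho\to\infty$.

Throughout, $S$ ranges over $\{1\},\{2\},\{1,2\}$. Write $r_S=\sum_{j\in S}r_j$, $R_S=\sum_{j\in S}R_j$, $s=r_1+r_2$, and

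$$\Delta_{\{k\}}=(1-r_k)^+,\qquad \Delta_{\{1,2\}}=(1-s)^++(\alpha-s)^+.$$

### The known bounds

The main theorem of [1] is its compress-and-forward (CF) bound.

**Theorem 1 of [1].** *Let $\kappa=\gamma-(\gamma+\max\{1,\alpha\}-\beta)^+$. The following diversity is achievable:*

$$d_{\rm CF}=\min_S\big[\Delta_S+(\kappa-r_S)^+\big].$$

There the receivers know their incoming gains, and the relay knows its incoming and outgoing gains.

Theorems 2–4 of [1] give three more achievable diversities. The first, $d_{\rm DF}$, comes from decode-and-forward. The other two, $d_{\rm FD}$ and $d_{\rm HD}$, assume $\gamma=1$ and come from full-duplex and half-duplex amplify-and-forward. Their formulas are recalled in Section 4.

The proof of Theorem 1 in [1] starts from the rate region of Tian and Yener [2], which rests on block Markov coding and Wyner–Ziv binning. It tunes the quantizer to the channel, expands determinants, and solves optimization problems over fading exponents by cases. The other three theorems have separate proofs. I know of no later simplification.

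A different route is to evaluate a general network coding theorem. Quantize-map-and-forward, due to Avestimehr, Diggavi and Tse [3], was used in this way for the half-duplex relay channel [4]; see [5] for a related multiple-access result. The authors of [1] remark that noisy network coding [6] might improve their bounds. That route moves the work into the general theorem. The proof in [6] uses multi-block coding, the covering and joint typicality lemmas, and elimination of the compression rates. One must then evaluate its Gaussian mutual informations and supply the receivers with the gains.

## 2. What is new

**Theorem A.** *Let $\tau=1$ for a full-duplex relay and $\tau=\frac12$ for a half-duplex relay. Put*

$$d_\tau=\min_S\Big[\Delta_S+\min\big\{\,|S|\,(\gamma-r_S/\tau)^+,\ (\beta-r_S/\tau)^+\big\}\Big].$$

*For every $\rho\ge1$ there is a scheme with outage probability at most $C\rho^{-d_\tau}$, where $C$ is an absolute constant. Every transmitted symbol has modulus at most 1, and no node knows any gain.*

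Since $\kappa=\min\{\gamma,\ \beta-\max\{1,\alpha\}\}\le\min\{\beta,\gamma\}$, we have $d_1\ge d_{\rm CF}$. **So Theorem 1 of [1] follows at once**, for all parameters and under weaker assumptions. Section 4 checks that Theorems 2–4 follow too.

The contribution is the proof, which is all in Section 3. It uses the law of large numbers, the area of a square, and union bounds. It needs no mutual information, typical sequences, binning, block Markov coding, determinants or optimization.

Its ingredients have known sources:

- The relay is a symbol-by-symbol form of quantize-map-and-forward [3].
- Splitting according to where the relay can distinguish two hypotheses is the idea of [7], also used in [3, 6].
- Rounding gains and outputs to integers is as in [8].
- Searching over unknown gains is the usual compound-channel device [9].

## 3. Proof of Theorem A

Let $[z]$ be the Gaussian integer nearest to $z\in\mathbb C$, with ties rounded up in each coordinate. Let $K\subset\mathbb C$ be the axis-parallel unit square centred at 0. If $X$ is uniform on $K$ and $u\neq0$, then for all $w$ and $z$,

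$$\Pr\big([uX+w]=z\big)\le |u|^{-2},\tag{1}$$

because the event confines $X$ to a square of side $1/|u|$.

### Step 1. The code

The relay listens at the times in a set $I$. For $\tau=1$, take $I=\{1,\dots,n-1\}$. For $\tau=\frac12$, take the odd elements of that set. In both cases $|I|/\tau\ge n-1$.

Source $j$ has $\lceil 2^{nR_j}\rceil$ messages, and sends $m_j$ by a codeword $x_j(m_j)\in K^n$. For each $i\in I$ the relay has a function $\varphi_i$ from the Gaussian integers to $K$. For $i\notin I$, including $i=0$, put $\varphi_i\equiv0$. The relay sends

$$X_{3,i+1}=\varphi_i([Y_{3,i}]).$$

For $\tau=\frac12$ it never listens and transmits at the same time.

Choose all codeword symbols, and all values $\varphi_i(q)$ with $i\in I$, independently and uniformly from $K$.

### Step 2. The decoder

A *state* is a list $\sigma=(a_1,a_2,b_1,b_2,c,\ e_1,\dots,e_n,\ f_1,\dots,f_n)$ of Gaussian integers. It is a guess at five gains and two noise sequences. A message pair $m=(m_1,m_2)$ and a state $\sigma$ predict the rounded observations of the relay and of a receiver:

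$$q_i=\big[b_1x_{1,i}(m_1)+b_2x_{2,i}(m_2)\big]+e_i,$$

$$F_i(m,\sigma)=\big[a_1x_{1,i}(m_1)+a_2x_{2,i}(m_2)+c\,\varphi_{i-1}(q_{i-1})\big]+f_i .$$

Let $\|\sigma\|$ be the sum of the absolute values of the $4n+10$ real coordinates of $\sigma$, and let $\Sigma=\{\sigma:\|\sigma\|\le16n\}$. Since $\sum_{v\in\mathbb Z}2^{-|v|}=3$, for $n\ge16$ we have

$$|\Sigma|\le\sum_\sigma 2^{16n-\|\sigma\|}=2^{16n}\,3^{4n+10}\le2^{24n}.\tag{2}$$

**Receiver $k$ finds any pair $m'$ and any $\sigma'\in\Sigma$ with $F(m',\sigma')=[Y_k]$, and outputs $m'_k$.** If there is none, it declares an error.

The transmitted pair $m$ satisfies this equation with the *true state*. Its gains are

$$a_j=[g_{jk}],\qquad b_j=[g_{j3}],\qquad c=[g_{3k}],\tag{3}$$

and its $e_i$ and $f_i$ are defined by requiring $q_i=[Y_{3,i}]$ and $F_i=[Y_{k,i}]$.

Rounding a gain changes a signal by at most $\frac12$, and rounding a signal changes each real coordinate by at most $\frac12$. So each of the $4n$ real coordinates of $(e,f)$ is within 3 of the corresponding noise coordinate. The noise coordinates have mean absolute value $1/\sqrt\pi<1$. By the law of large numbers, for fixed gains the true state lies in $\Sigma$ with probability tending to 1, uniformly over codes and messages.

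### Step 3. Two hypotheses rarely predict the same output

**Lemma.** *Fix $(m,\sigma)$ and $(m',\sigma')$ with $m_j\ne m'_j$, and let $a_j,b_j,c$ be the entries of $\sigma$. Let $p$ be the probability, over the code, that $F(m,\sigma)=F(m',\sigma')$. Then*

$$p\le|a_j|^{-2n}\qquad\text{and}\qquad p\le\big(|b_j|^{-2}+|c|^{-2}\big)^{|I|}.$$

*A bound involving a zero gain is read as vacuous.*

*Proof.* Write $q,F$ and $q',F'$ for the two predictions. Condition on the whole code except the codeword $x=x_j(m_j)$, whose symbols we denote $x_1,\dots,x_n$ in this proof. This fixes $q'$ and $F'$.

*Direct path.* We have $F_i=[a_jx_i+w_i]+f_i$, where $w_i$ depends only on earlier symbols of $x$. Reveal $x_1,\dots,x_n$ in order. By (1), each equation $F_i=F_i'$ has conditional probability at most $|a_j|^{-2}$. This gives the first bound.

*Relay path.* Let $A=\{i\in I:q_i=q_i'\}$. Under the same conditioning, $q_i$ depends on $x_i$ alone. So (1) gives $\Pr(A=T)\le|b_j|^{-2|T|}$ for every $T\subseteq I$.

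Now condition instead on all the codewords and all the values $\varphi_i(q_i')$. This fixes $q$, $A$ and $F'$. For $i\in I\setminus A$ we have $q_i\ne q_i'$, so the values $\varphi_i(q_i)$ are still independent and uniform. By (1), the equations $F_{i+1}=F'_{i+1}$ for these $i$ all hold with probability at most $|c|^{-2|I\setminus A|}$. Hence

$$p\le\sum_{T\subseteq I}|b_j|^{-2|T|}\,|c|^{-2|I\setminus T|}=\big(|b_j|^{-2}+|c|^{-2}\big)^{|I|}.\qquad\square$$

### Step 4. One strong path suffices

Put $t_S=2^{R_S+50}$. Call the gains *good* if, for each receiver $k$ and each $S\ni k$, the rounded gains (3) satisfy

$$|a_j|^2\ge t_S\quad\text{or}\quad\min\{|b_j|^2,|c|^2\}\ge t_S^{1/\tau},\qquad\text{for some }j\in S.\tag{4}$$

Fix good gains. Call a pair $m$ *confusable* if, for some receiver $k$, there are

- a pair $m'$ with $m_k'\ne m_k$,
- a state $\sigma\in\Sigma$ whose gains are (3), and
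- a state $\sigma'\in\Sigma$,

such that $F(m,\sigma)=F(m',\sigma')$. If the transmitted pair is not confusable and both true states lie in $\Sigma$, then both receivers decode correctly. The definition ranges over all $e,f$, so it does not matter that the true state depends on the code.

Fix $m$, $k$, and the set $S\ni k$ of coordinates in which $m'$ differs from $m$. By (2), there are at most $2^{nR_S}2^{48n}=(t_S/4)^n$ triples $(m',\sigma,\sigma')$. By the Lemma, (4) and $|I|/\tau\ge n-1$, each triple gives equality with probability at most $2^nt_S^{-(n-1)}$. The product of these two numbers is $t_S2^{-n}$. Summing over the four choices of $(k,S)$,

$$\Pr(m\text{ is confusable})\le4\,t_{\{1,2\}}\,2^{-n}.$$

Let $B_n$ be the fraction of confusable pairs. Averaging over both codes and gains, $\mathbb E\big[\mathbf 1_{\rm good}\sum_nB_n\big]<\infty$. So there is one deterministic sequence of codes for which $B_n\to0$ at almost every good realization. With these codes, the outage probability is at most the probability that the gains are not good.

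### Step 5. The gains are usually good

Let $g\sim\mathcal{CN}(0,\rho^w)$ and $t\ge1$. Since $|g|^2$ is exponential with mean $\rho^w$,

$$\Pr\big(|[g]|^2<t\big)\le\Pr\big(|g|^2<4t\big)\le\min\{1,\ 4t\rho^{-w}\}.$$

Condition (4) fails exactly when both of the following hold:

- $|a_j|^2<t_S$ for all $j\in S$;
- either $|b_j|^2<t_S^{1/\tau}$ for all $j\in S$, or $|c|^2<t_S^{1/\tau}$.

The gains are independent and $t_S=2^{50}\rho^{r_S}$. So this failure has probability at most an absolute constant times

$$\rho^{-\Delta_S}\Big(\rho^{-|S|(\gamma-r_S/\tau)^+}+\rho^{-(\beta-r_S/\tau)^+}\Big)\le2\rho^{-d_\tau}.$$

Summing over the four choices of $(k,S)$ proves Theorem A. $\blacksquare$

## 4. The other three bounds of [1]

Write $r=\max\{r_1,r_2\}$.

**Theorem 2 of [1]** asserts the achievability of

$$d_{\rm DF}=\min\Big\{\min_S\Delta_S+\min_S|S|(\gamma-r_S)^+,\ \ \min_S\big[\Delta_S+(\beta-r_S)^+\big]\Big\}.$$

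For $s\ge\gamma$ this equals $\min_S\Delta_S$, which [1] lists as a separate case. A sum of minima is at most the minimum of the sums, so $d_{\rm DF}\le d_1$.

**Theorem 3 of [1]**, with $\gamma=1$, asserts the achievability of

$$d_{\rm FD}=\min_k\min\big\{u(r_k),\ (\alpha-\max\{1,\beta\}-r_k)^+\big\}.$$

Here $u(x)=(2-\beta-x)^++(\beta-1-x)^+$ if $1\le\beta<2$, and $u(x)=(1-x)^+$ otherwise. In both cases $u(x)\le(1-x)^+$ for $x\ge0$. If $r\ge1$, then $d_{\rm FD}=0$. Otherwise $s\le1+r$, so $d_{\rm FD}\le\min\{(1-r)^+,(\alpha-s)^+\}$. Thus $d_{\rm FD}\le\min_S\Delta_S\le d_1$.

**Theorem 4 of [1]**, with $\gamma=1$ and a half-duplex relay, asserts the achievability of

$$d_{\rm HD}=\min_S\big[\Delta'_S+(\min\{1,\beta\}-2r_S)^+\big].$$

Here, with $\delta=(\beta-1)^+/2$,

$$\Delta'_{\{k\}}=\max\{(1-2r_k)^+,(1-\delta-r_k)^+\},\qquad \Delta'_{\{1,2\}}=(1-\delta-s)^++(\alpha-\delta-s)^+.$$

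Since $\Delta_S'\le\Delta_S$, we have $d_{\rm HD}\le d_{1/2}$, and our scheme for $\tau=\frac12$ is half-duplex.

This proves all four achievability theorems as stated. The exponents are attained by the relay of Section 3; we do not re-analyse decode-and-forward or amplify-and-forward relays.

## 5. Two complements

Nothing above depends on this section.

### Optimality

Let $r>0$, $\mu=\min\{\beta,\gamma\}$ and $d^+=(1-r)^++(\mu-r)^+$. This is the outer bound of [1], and its proof is short. Choose $k$ with $r_k=r$. The cut-set theorem [10, Thm. 15.10.1] says that reliable communication requires

$$2^{R_k}\le\min\big\{1+|g_{kk}|^2+|g_{k3}|^2,\ \ 1+(|g_{kk}|+|g_{3k}|)^2\big\}.$$

This fails if $|g_{kk}|^2$ and one of $|g_{k3}|^2,|g_{3k}|^2$ are below $(\rho^r-1)/4$. That event has probability of order $\rho^{-d^+}$, so no diversity above $d^+$ is achievable.

**Corollary B.** *For a full-duplex relay, the optimal diversity is $d^+$ whenever*

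$$\Delta_{\{1,2\}}+\min\{2(\gamma-s)^+,(\beta-s)^+\}\ge d^+.$$

*If $\alpha\ge2\max\{1,\mu\}$, this holds for all $(r_1,r_2)\neq(0,0)$.*

*Proof.* The exponent $d_1$ is the minimum of the two sides of the displayed inequality. For the last claim, $\Delta_{\{1,2\}}\ge(\alpha-2r)^+\ge2(\max\{1,\mu\}-r)^+\ge d^+$. $\square$

The optimality regimes in Corollaries 1 and 2 of [1] are cases where $d_{\rm CF}=d^+$ or $d_{\rm DF}=d^+$, so Corollary B contains both. The improvement can be strict. At $\alpha=2$, $\beta=\gamma=1$ and $r_1=r_2=\frac12$, all four bounds of [1] equal $\frac12$, while $d_1=d^+=1$.

### The classical CF relay

Theorem 1 of [1] can also be read as a claim about the particular Wyner–Ziv scheme used there. The argument of Step 5 gives this too, without determinants or optimization.

That scheme [2, Thm. 1; common-message form in 1, App. B] uses independent $\mathcal{CN}(0,1)$ inputs and $\hat Y_3=Y_3+\hat Z$, with independent $\hat Z\sim\mathcal{CN}(0,N)$. Its rate region is

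$$R_S\le I(X_S;Y_k,\hat Y_3\mid X_{\{1,2\}\setminus S},X_3)\qquad\text{for all }S\text{ and }k\in S,\tag{5}$$

provided that $I(Y_3;\hat Y_3\mid X_3,Y_k)\le I(X_3;Y_k)$ for $k=1,2$.

Write $G_{jl}=|g_{jl}|^2$. The left side of the proviso is at most $\log(1+(1+G_{13}+G_{23})/N)$, and the right side is $\log(1+G_{3k}/(1+G_{1k}+G_{2k}))$. So we may take

$$N=(1+G_{13}+G_{23})\max_k\frac{1+G_{1k}+G_{2k}}{G_{3k}}.$$

Keeping one output at a time shows that (5) can fail for $(k,S)$ only if both

$$G_{jk}<\rho^{r_S}\ \text{ for all }j\in S\qquad\text{and}\qquad G_{k3}<(1+N)\rho^{r_S}.$$

The first event has probability at most $\rho^{-\Delta_S}$. That suffices if $\gamma<0$, so assume $\gamma\ge0$.

Let $\xi_{jl}=G_{jl}/\mathbb EG_{jl}$, and fix $0<\varepsilon<1$. Outside an event of probability at most $8\exp(-\rho^\varepsilon)$, every $\xi_{jl}\le\rho^\varepsilon$. Then

$$1+N\le \frac{10\,\rho^{\gamma-\kappa+3\varepsilon}}{\xi_{31}\xi_{32}},$$

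so the second event implies $\xi_{k3}\xi_{31}\xi_{32}<10\rho^{r_S-\kappa+3\varepsilon}$. This last event is independent of the first. Since $\mathbb E\,\xi_{jl}^{\varepsilon-1}=\Gamma(\varepsilon)$, Markov's inequality gives

$$\Pr(\xi_{k3}\xi_{31}\xi_{32}<x)\le\Gamma(\varepsilon)^3x^{1-\varepsilon}.$$

Hence the failure of (5) has exponent at least $\Delta_S+(1-\varepsilon)(\kappa-r_S-3\varepsilon)^+$. Letting $\varepsilon\to0$ shows that the classical CF scheme achieves $d_{\rm CF}$.
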